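# A short proof of the Betti number bounds for the Eden model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin, Roldán and Schweinhart bounded the Betti numbers of the Eden cluster in terms of its volume and its site perimeter. We give a short proof that works with one step of the growth process at a time and does not use first-passage percolation. A single drift estimate shows that the cluster has many cavities of a prescribed shape, and Alexander duality then gives all the lower bounds. The proof also yields a stretched-exponential error probability, almost sure bounds, and a smaller constant in the upper bound.

## 1. Introduction

Fix $d\ge2$ and put $\alpha=(d-1)/d$. Given a finite set $A\subset\mathbb Z^d$, call its sites *filled* and all other sites *empty*. A *perimeter site* is an empty site with a filled nearest neighbour. The *Eden model* starts from $A_1=\{0\}$, and $A_{t+1}$ is obtained from $A_t$ by filling a uniformly random perimeter site. Let $P_t$ be the number of perimeter sites of $A_t$. Since every site has $2d$ neighbours,

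$$P_t\le 2dt,\qquad P_{t+1}\le P_t+2d. \tag{1}$$

Let $X_t$ be the union of the closed unit cubes centred at the sites of $A_t$, and let $\beta_i(t)=\dim H_i(X_t)$. As in [1], homology has coefficients in $\mathbb F_2$.

**Theorem.**

(a) *For all $t\ge 1$ and $1\le i\le d-1$,*
$$\beta_i(t)\le 2^{d-1-i}\binom{d-1}{i}P_t .$$

(b) *There are $c,C>0$, depending only on $d$, such that for each $t\ge1$, with probability at least $1-Ce^{-ct^\alpha}$,*
$$\beta_{d-1}(t)\ge cP_t\qquad\text{and}\qquad \beta_i(t)\ge ct^{\alpha}\quad(1\le i\le d-2).$$
*In particular, by Borel–Cantelli, these bounds almost surely hold for all large $t$.*

### Previous results

The main theorem of Manin, Roldán and Schweinhart [1, Theorem 1] states that, with probability tending to 1,

$$ct^\alpha\le\beta_i(t)\le 2^{d-i}\binom di P_t\quad(1\le i\le d-2),\qquad cP_t\le\beta_{d-1}(t)\le P_t .$$

The theorem above contains this statement.

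Their proof of the lower bounds embeds the model in continuous-time first-passage percolation. It controls the growth over two units of time by a coupling with passage times on trees. It then places disjoint boxes along the earlier cluster and prescribes independent passage times in them. This last step is carried out once for the bound $ct^\alpha$ and again for the bound $cP_t$. The estimates are made at a fixed continuous time, and must be transferred to a fixed number of steps.

Two later papers extend this scheme. Hua, Manin, Queer and Wang [2] treat vertex-transitive graphs and tessellations of manifolds, with lower bounds in terms of the isoperimetric profile. Damron, Gold, Lam and Shen [3] show, for general edge-weight distributions, that the first-passage ball of radius $r$ almost surely has at least $cr^{d-1}$ holes for all large $r$. I know of no earlier proof of the lower bounds that avoids first-passage percolation.

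### What is new

The main contribution is the proof.

- All the probability is in Lemma 1, which estimates a one-step conditional expectation and serves for both lower bounds. It needs no continuous time, growth estimate, coupling, disjoint boxes or independence.
- The patterns we count are sealed cavities. They are distinct components of the complement, so their contributions to homology add automatically.
- The two upper bounds come from one argument, which uses only the definition of homology.

The only external result used is Alexander duality. The error bound, the almost sure statement and the constant in (a) improve on [1] at no extra cost.

From [1] I keep the ideas of forcing homology by local patterns, of using one-cell holes in the top degree, and of finding room for patterns by a projection bound. Patterns that contain the whole outer layer of their window appear in [1, 2]. Exponential drift estimates are a standard tool; see Hajek [4].

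## 2. The drift estimate

Fix finite sets $H\subsetneq W\subset\mathbb Z^d$, the *hole* and the *window*, such that $W\setminus H$ is connected in the nearest-neighbour graph. Put $m=|W\setminus H|$. For $1\le k\le m$ let

$$N_k(t)=\#\bigl\{x\in\mathbb Z^d:\ A_t\cap(x+H)=\emptyset,\ \ |A_t\cap(x+W)|\ge k\bigr\}.$$

Thus $N_1$ counts the places where a wall around an empty copy of $H$ has been started, and $N_m$ counts those where it is finished. The idea is that when $N_k$ is much smaller than $N_{k-1}$, it is far more likely to rise than to fall. A lower bound on $N_1$ therefore passes to $N_2$, then to $N_3$, and so on.

**Lemma 1.** *Let $g_t$ be a function of $A_t$ such that, always,*

$$0\le g_t\le\min\{P_t,\,N_1(t)\},\qquad g_{t+1}-g_t\le 2d\,g_t/P_t. \tag{2}$$

*Then there are $\varepsilon,C>0$, depending only on $d$ and $|W|$, such that for all $t\ge1$,*

$$\mathbb E\exp\bigl(\varepsilon g_t-N_m(t)\bigr)\le Ct^{m-1}.$$

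*Proof.* Put $K=|W|$, $M=2K(2d+Ke^K)$ and $\varepsilon_k=(1+M)^{1-k}$, so that $\varepsilon_{k-1}-\varepsilon_k=M\varepsilon_k$. Define

$$Y_k(t)=\exp\bigl(\varepsilon_kg_t-N_k(t)\bigr).$$

We show by induction on $k$ that $\mathbb E\,Y_k(t)=O(t^{k-1})$. The case $k=m$ gives the lemma. For $k=1$ we have $Y_1\le1$ by (2).

Let $2\le k\le m$ and condition on $A_t$. Quantities written without a time are evaluated at time $t$. Consider two events for the next step.

*Loss.* Let $L$ be the event that some $x$ stops being counted by $N_k$. For this, the new site must lie in one of $N_k$ translates of $H$. Hence

$$\mathbb P(L\mid A_t)\le KN_k/P .$$

At most $K$ values of $x$ are lost in one step.

*Gain.* Let $G$ be the event that some $x$ starts being counted by $N_k$. Suppose $x$ is counted by $N_{k-1}$ but not by $N_k$. The connected set $x+(W\setminus H)$ has exactly $k-1$ filled sites, and $0<k-1<m$. So it contains a perimeter site, and filling that site causes $G$. A site lies in only $K$ translates of $W$, so

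$$\mathbb P(G\mid A_t)\ge (N_{k-1}-N_k)/(KP).$$

The increment $\Delta=N_k(t+1)-N_k(t)$ is at least $\mathbf 1_G-K\mathbf 1_L$, and therefore $e^{-\Delta}\le 1-\frac12\mathbf 1_G+e^K\mathbf 1_L$. Using (2) and $1+u\le e^u$, we get

$$\mathbb E\bigl[Y_k(t+1)\mid A_t\bigr]\le Y_k\exp\left(\frac1P\Bigl[\,2d\,\varepsilon_kg+Ke^KN_k-\frac{N_{k-1}-N_k}{2K}\Bigr]\right). \tag{3}$$

There are two cases.

- Suppose $Y_k>1$ and $Y_k>Y_{k-1}$. These inequalities say that $N_k<\varepsilon_kg$ and $N_{k-1}-N_k>M\varepsilon_kg$. By the choice of $M$, the square bracket in the exponent of (3) is negative, so the right side of (3) is at most $Y_k$.
- Otherwise $Y_k\le1+Y_{k-1}$. Since $\Delta\ge-K$, and $g$ rises by at most $2d$ by (2), we have $Y_k(t+1)\le e^{2d+K}(1+Y_{k-1})$.

Combining the cases and taking expectations gives

$$\mathbb E\,Y_k(t+1)\le\mathbb E\,Y_k(t)+e^{2d+K}\bigl(1+\mathbb E\,Y_{k-1}(t)\bigr).$$

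The last term is $O(t^{k-2})$ by induction, and $Y_k(1)\le e^{2d}$. Summing over time gives $\mathbb E\,Y_k(t)=O(t^{k-1})$. ∎

## 3. The lower bounds

The exponent $\alpha$ comes from a weak form of the Loomis–Whitney inequality [5]. For completeness we prove it, by the pruning argument known from the joints problem (see [6]). Here a *line* is a lattice line parallel to a coordinate axis.

**Lemma 2.** *Any set of $t\ge1$ sites of $\mathbb Z^d$ meets at least $t^\alpha/d$ mutually parallel lines.*

*Proof.* Suppose the set meets $n$ lines in all, and put $\lambda=t/n$. While some line contains at least one but fewer than $\lambda$ of the remaining sites, delete those sites. Each line is used at most once, so fewer than $n\lambda=t$ sites are deleted.

What remains is nonempty and meets every line in either no sites or at least $\lambda$ sites. Such a set has at least $\lambda^d$ sites, by induction on the dimension: it has at least $\lambda$ nonempty slices $\{x_d=\text{const}\}$, each with the same property. So $t\ge(t/n)^d$, that is, $n\ge t^\alpha$. At least $n/d$ of these lines have the same direction. ∎

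We use Alexander duality [7, §6.2] in the following form: if $X\subset\mathbb R^d$ is a finite cubical complex and $1\le i\le d-1$, then

$$\dim H_i(X)=\dim\widetilde H_{d-1-i}(\mathbb R^d\setminus X). \tag{4}$$

For $i=d-1$, the right side is the number of bounded components of $\mathbb R^d\setminus X$.

**Proof of (b).** Fix $i$. Take $W=\{-2,\dots,2\}^d$ and

$$
\begin{aligned}
H&=\{0\}, & g_t&=P_t, &&\text{if } i=d-1,\\
H&=\bigl(\{-1,0,1\}^{d-i}\setminus\{0\}\bigr)\times\{0\}^i,\quad & g_t&=t^\alpha/d,\quad &&\text{if } 1\le i\le d-2.
\end{aligned}
$$

*The hypotheses of Lemma 1 hold.* The set $H$ is a proper subset of the layer $x_d=0$ of $W$. Each other site of that layer is adjacent to both of the boxes $W\cap\{x_d>0\}$ and $W\cap\{x_d<0\}$. So $W\setminus H$ is connected.

Consider a line with direction $e$ that meets $A_t$. It contains a perimeter site, just after its last filled site. It also contains a site counted by $N_1$, namely the last $x$ for which $x+W$ meets $A_t$. Indeed, for this $x$ the set $x+H$ lies in $x+e+W$, which has no filled site. Lemma 2 therefore gives

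$$\min\{P_t,\,N_1(t)\}\ge t^\alpha/d. \tag{5}$$

If $i\le d-2$, then (2) follows from (5) and from $g_{t+1}/g_t\le1+1/t\le1+2d/P_t$, where we used (1). If $i=d-1$, then every perimeter site is counted by $N_1$, and (2) follows from (1).

*Finished cavities give homology.* Let $U$ be the interior of the union of the unit cubes centred at the sites of $H$. If $i=d-1$, it is an open cube. If $i\le d-2$, then

$$U=\Bigl(\bigl(-\tfrac32,\tfrac32\bigr)^{d-i}\setminus\bigl[-\tfrac12,\tfrac12\bigr]^{d-i}\Bigr)\times\bigl(-\tfrac12,\tfrac12\bigr)^i,$$

which is connected and homotopy equivalent to the sphere $S^{d-1-i}$.

If $x$ is counted by $N_m(t)$, then the cubes of $x+H$ are empty and every other cube touching them is filled. So $x+U$ is a bounded component of $\mathbb R^d\setminus X_t$, and distinct $x$ give distinct components. Each contributes 1 to the right side of (4). Hence

$$\beta_i(t)\ge N_m(t).$$

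*Conclusion.* In both cases $g_t\ge t^\alpha/d$, by (5). So if $\beta_i(t)<\varepsilon g_t/2$, then $\varepsilon g_t-N_m(t)>\varepsilon t^\alpha/(2d)$. Lemma 1 and Markov's inequality give

$$\mathbb P\bigl(\beta_i(t)<\varepsilon g_t/2\bigr)\le Ct^{m-1}e^{-\varepsilon t^\alpha/(2d)}.$$

Sum over $i$, and absorb the polynomial factor by adjusting the constants. ∎

## 4. The upper bounds

**Proof of (a).** Call a face of the cubical tiling *horizontal* if $x_d$ is constant on it, and *vertical* otherwise. Call a horizontal $i$-face $\sigma$ of $X_t$ *exposed* if the prism $\sigma+[0,1]e_d$ does not lie in $X_t$. An exposed face lies on top of a filled cube whose upper neighbour is empty. It is thus an $i$-face of the bottom facet of a perimeter cube. So there are at most $2^{d-1-i}\binom{d-1}{i}P_t$ exposed faces.

If an $i$-cycle of $X_t$ contains an unexposed horizontal face $\sigma$, add to it the boundary of the prism over $\sigma$. This preserves its homology class. Among horizontal faces, the only effect is to move $\sigma$ up one unit, where it may cancel with another face. Since $X_t$ is bounded, this process stops. So every class is represented by a cycle whose horizontal faces are all exposed.

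Finally, a cycle is determined by its horizontal faces. Indeed, a nonzero chain of vertical faces is never a cycle, because the top of a highest face survives in its boundary. Hence $\beta_i(t)$ is at most the number of exposed faces. ∎

**Remark.** The local pattern theorem [1, Theorem 8] also follows from Lemma 1. Let $S$ be a connected subset of a lattice box $B\ni0$ that meets the outermost layer of $B$. Let $W$ be $B$ enlarged by one layer on every side, and let $H=B\setminus S$. Then $W\setminus H$ is connected, and (5) holds with the same proof. Take $g_t=t^\alpha/d$ and apply Markov's inequality as above. With probability at least $1-Ce^{-ct^\alpha}$, there are at least $ct^\alpha$ sites $x$ with $A_t\cap(x+B)=x+S$, where $c$ and $C$ now depend also on $B$.
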